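\documentclass[a4paper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\acker{\mathbf{F}_{\omega}}
\newcommand\EXPS{\textup{EXPSPACE}}
\newcommand\TEXPS{\textup{2EXPSPACE}}
\newcommand\src{\mathit{src}}
\newcommand\snk{\mathit{snk}}
\newcommand\lang{\mathcal{L}}
\newcommand\net{\mathcal{N}}
\newcommand\slot{\mathcal{S}}
\newcommand\ints{I^{\ast}}
\newcommand\tok[1]{\langle #1 \rangle}
\newcommand\upc{{\uparrow}}

\title{Visit-Bounded Ground Tree Rewrite Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In Hague's senescent ground tree rewrite systems, a node can no longer be
rewritten once the control state has changed too often since its creation.
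Control state reachability for these systems is Ackermann-complete, and regular
reachability is undecidable. We replace the global clock by a local one: a node
ages only when the run enters the sub-tree beneath it. The resulting
\emph{visit-bounded} systems reach every configuration that senescent systems
reach, and in general more, yet they are easier to analyse. Control state
reachability is \TEXPS-complete, and \EXPS-complete for every fixed bound.
Regular reachability is decidable and Ackermann-complete, and it remains
decidable when visits that restore the control state are not counted. If rules
may also broadcast a relabelling to the whole tree, control state reachability
is Ackermann-complete. This last result contains Hague's theorem as a special
case.
\end{abstract}

\tableofcontents

\section{Introduction}

Many infinite state systems can be presented as rewrite systems. A pushdown
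system rewrites a prefix of a word, and its reachability problem is
decidable~\cite{B64}, even in polynomial time~\cite{BEM97}. A Ground Tree Rewrite
System (GTRS) rewrites a complete sub-tree of a tree, and has the same good
properties~\cite{B69,L03}. Where words model the call stack of a sequential
program, trees model programs that fork threads and later join them.

To let the threads share memory, one adds a global control state. Two branches
can then act as two communicating stacks, and reachability is undecidable. The
usual response is to under-approximate, by exploring only those runs that obey
some bound. For multi-stack pushdown systems one may bound the number of context
switches in the whole run~\cite{QR05}, and Lin extended this approach to
trees~\cite{L12}. More generously, one may bound only the number of context
switches between a push and the matching pop. This is
\emph{scope-bounding}~\cite{lTN11}.

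Hague brought scope-bounding to trees by defining \emph{senescent}
GTRS~\cite{H14}. Every change of control state ages every node, and a node older
than a given \emph{lifespan} cannot be rewritten. His main theorem is that control
state reachability for these systems is complete for the class $\acker$ of
problems solvable in Ackermannian time. He also showed that reachability of a
regular set of trees is undecidable. To our knowledge, no more precise decidable
under-approximation of GTRS with control states has been given since.

Under senescence, a node pays for activity in which it takes no part. For stacks,
La Torre and Napoli removed this cost by counting only the contexts of the stack
concerned~\cite{lTN12}, and Hague left open what such a relaxation should be for
trees. In this work we give an answer. A \emph{visit} to a node is a maximal
sequence of consecutive rewrites beneath it. We call a run \emph{$k$-bounded} if
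every node that is eventually rewritten receives at most $k$ visits. A node may
wait for arbitrarily long between visits, and the control state may change
arbitrarily often during a visit.

Every run with lifespan $k$ can be reordered into a $(k+1)$-bounded run with the
same end points. Thus nothing is lost by counting visits. We show that it also
lowers the complexity of both reachability problems
(Theorem~\ref{thm:main}), as the following table records.

\begin{center}
\begin{tabular}{lll}
\hline
Restriction & Control state reachability & Regular reachability \\
\hline
lifespan $k$ \cite{H14} & $\acker$-complete & undecidable \\
$k$ visits, $k$ fixed & \EXPS-complete & $\acker$-complete \\
$k$ visits, $k$ in unary & \TEXPS-complete & $\acker$-complete \\
$k$ visits, with broadcasts & $\acker$-complete & undecidable \\
$k$ non-neutral visits & decidable & decidable \\
\hline
\end{tabular}
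\end{center}

In particular, there is an elementary algorithm that finds every control state
reachable with lifespan $k$, and reports only control states that are truly
reachable. The same can be done, in Ackermannian time, for regular sets of trees.
For a fixed lifespan, both bounds are optimal (Corollary~\ref{cor:approx}).

The fourth row explains why more runs can give an easier problem. A
\emph{broadcast} relabels all nodes of the tree at once, and the tick of a global
clock is one such broadcast. We prove the Ackermannian upper bound for
visit-bounded systems with arbitrary broadcasts, and senescent GTRS are a special
case of these (Theorem~\ref{thm:senescent}). Without broadcasts, the same
construction yields an ordinary Petri net.

The last row relaxes the bound further. A visit is \emph{neutral} if it ends in
the control state in which it began. A sub-tree may be allowed any number of
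neutral visits, so that it can poll the shared memory for free, and regular
reachability is still decidable (Theorem~\ref{thm:lenient}).

\section{Related Work}

The closest work is Hague's~\cite{H14}. He splits a run into independent
sub-trees, summarises each using Lin's Parikh images~\cite{L12}, and combines the
summaries in a reset Petri net of triply exponential size. His summaries adapt
the thread interfaces of La Torre and Parlato~\cite{lTP12}. We take from both the
idea of describing a sub-tree by an interface, and from Hague the encoding of
counters as leaves. Our sub-trees are not weakly synchronised in the sense
of~\cite{L12}, since a single visit may contain any number of control state
changes. We therefore compute their interfaces by a fixed point, and obtain a net
of singly exponential size. Hague and Lin later showed that senescent GTRS with
reversal-bounded counters are undecidable~\cite{HL16}.

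Atig \textit{et al.}~\cite{ABQ11} bound the number of context switches of each
thread in a pool of dynamically created pushdown threads, and count threads with a
Petri net. We count sub-trees in the same spirit. Baumann \textit{et
al.}~\cite{BMTZ20} showed that this model is \TEXPS-complete, and our \TEXPS\ lower
bound uses their transducer-defined Petri nets. We do not claim to subsume the
model. Its threads may spawn into the pool without a context switch, which in a
tree would interrupt a visit. On the other hand, it has no nested joins.

A bound on how often each node is entered appears in Denkinger's restricted tree
stack automata, which characterise the multiple context-free
languages~\cite{D16}. There, a single pointer walks over the tree and the bound
applies to all nodes. Here, rewrites may occur anywhere, and nodes that are never
rewritten are exempt from the bound. This exemption is the source of the Petri net
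behaviour. Recently, Delpy \textit{et al.}~\cite{DMS26} obtained \EXPS- and
\TEXPS-completeness for phase-bounded rendez-vous protocols. Their processes sit
on a static tree and have no shared state.

Finally, our treatment of neutral visits rests on the observation that a process
that only reads shared memory may be replaced by the upward closure of its
behaviours. This idea is used in the stage-bounded analysis of Atig \textit{et
al.}~\cite{ABKS14}.

\section{Preliminaries}

The class $\acker$ is closed under primitive-recursive reductions, and hardness
for it is understood with respect to these reductions~\cite{S16}.

\subsection{Trees and Automata}

Trees are finite and ordered, and are labelled from a ranked alphabet $\Sigma$.
Positions are words over the positive integers: the root is at $\varepsilon$, and
the $i$th child of $u$ is at $ui$. We write $C[t]$ for the tree obtained by placing
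$t$ in the hole of a context $C$.

A \emph{relabelling} is a rank-preserving map $h : \Sigma \to \Sigma$. We write
relabellings on the right. Thus $th$ is the tree $t$ with each label $a$ replaced
by $ah$, and $gh$ means $g$ followed by $h$. The identity is written $1$.

A \emph{tree automaton} has a finite set $Q$ of states and a set of transitions
$a(q_1,\ldots,q_m) \to q$, where $a$ has rank $m$. We write $\lang(q)$ for the set
of trees that have a bottom-up run ending in $q$. Finitely many regular tree
languages can be given as states of one automaton, at polynomial cost. We assume
that no $\lang(q)$ is empty, and that there is a state $\top$ whose incoming
transitions are exactly $a(\top,\ldots,\top) \to \top$ for all $a \in \Sigma$.

\subsection{Petri Nets}

A \emph{transfer net} has finitely many control states, a finite set $X$ of
counters, and finitely many rules. A \emph{marking} is a finite multiset over $X$,
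whose members we call \emph{tokens}. A rule changes the control state, consumes a
given multiset of tokens, moves every remaining token from its counter $c$ to
$\theta(c)$ for a given map $\theta : X \to X$, and then produces a given multiset
of tokens. A \emph{Petri net} is a transfer net in which every $\theta$ is the
identity.

A \emph{counter machine} has rules that each increment, decrement or reset one
counter, or do nothing but change the control state. It starts with all counters
at zero and has no zero tests.

For both models, \emph{coverability} asks whether a given control state can be
reached, and \emph{reachability} asks whether it can be reached with the empty
marking. We use the following results.

\begin{theorem}[Known Bounds] \label{thm:known}
\leavevmode
\begin{enumerate}
\item Coverability for transfer nets is in $\acker$~\cite{FFSS11,SS13}. For Petri
nets, coverability is in \EXPS~\cite{R78} and reachability is in
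$\acker$~\cite{LS19}.
\item For counter machines without resets, coverability is \EXPS-hard~\cite{L76}
and reachability is $\acker$-hard~\cite{CO21,L21}. With resets, coverability is
$\acker$-hard~\cite{S10} and reachability is undecidable~\cite{AK77}.
\end{enumerate}
\end{theorem}

\subsection{Ground Tree Rewrite Systems with State}

\begin{definition}[sGTRS with Broadcasts]
A \emph{ground tree rewrite system with state} (sGTRS) \emph{with broadcasts} $G$
consists of a finite set $P$ of control states, a ranked alphabet $\Sigma$, a tree
automaton with states $Q$, and a finite set of rules
$(p,q) \xrightarrow{h} (p',q')$, where $p,p' \in P$, $q,q' \in Q$ and $h$ is a
relabelling. Such a rule allows the \emph{steps}
\[
    (p, C[t]) \longrightarrow (p', (Ch)[t'])
    \qquad \text{for } t \in \lang(q) \text{ and } t' \in \lang(q') .
\]
The system is \emph{without broadcasts} if $h = 1$ in every rule.
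\end{definition}

A \emph{run} is a finite, possibly empty, sequence of consecutive steps. It
records the rule of each step and its \emph{position}, which is the position of
the hole of $C$. A \emph{root step} is a step at position $\varepsilon$.

We distinguish nodes from positions. The step above \emph{destroys} all nodes of
$t$ and \emph{creates} the nodes of $t'$, which are new even if $t = t'$. The nodes
of $C$ keep their identity, although their labels may change. The nodes of the
first tree of a run are created before its first step.

\begin{definition}[Reachability Problems]
An instance of \emph{regular reachability} consists of $G$, control states
$p_\src, p_\snk$ and automaton states $q_\src, q_\snk$. It asks for a run from
$(p_\src,t)$ to $(p_\snk,t')$ for some $t \in \lang(q_\src)$ and
$t' \in \lang(q_\snk)$. \emph{Control state reachability} is the case
$q_\snk = \top$.
\end{definition}

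A run of a system without broadcasts has \emph{lifespan} $k$ if, for every
destroyed node, at most $k$ of the steps strictly between its creation and its
destruction change the control state. A \emph{senescent} GTRS is an sGTRS without
broadcasts that is restricted to such runs~\cite{H14}.

\section{Visit-Bounded Ground Tree Rewrite Systems}

\subsection{Model Definition}

A step at position $u$ is \emph{beneath} a node $x$ if $x$ exists when the step is
taken and the position of $x$ is a proper prefix of $u$. A step beneath $x$ does not
destroy $x$.

\begin{definition}[Visit-Bounded Runs]
A \emph{visit} to a node $x$ is a maximal non-empty sequence of consecutive steps
beneath $x$. The \emph{age} of $x$ in a run is its number of visits. A run is
\emph{$k$-bounded} if every node that it destroys has age at most $k$.
\end{definition}

A \emph{visit-bounded} sGTRS is an sGTRS restricted to its $k$-bounded runs. Unless
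it is fixed, $k$ is part of the input and is written in unary. As with senescence,
a node that grows too old becomes a permanent part of the tree, and rewriting may
continue beneath it.

\begin{definition}[Lenient Ageing]
Suppose $G$ is without broadcasts. A visit is \emph{neutral} if it ends in the
control state in which it began. The \emph{lenient age} of a node is the number of
its visits that are not neutral. A run is \emph{leniently $k$-bounded} if every
node that it destroys has lenient age at most $k$.
\end{definition}

Every $k$-bounded run is leniently $k$-bounded. So is every run with lifespan $k$,
because a visit that is not neutral contains a change of control state.

\subsection{Example}

In examples we write trees in place of the automaton states that accept them, and
we omit $h$ when it is $1$. A fork and its join can be modelled by the rules
\[
    (p, \mathit{task}) \to (p, \mathit{par}(\mathit{left},\mathit{right}))
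    \quad\text{and}\quad
    (p, \mathit{par}(\mathit{done},\mathit{done})) \to (p, \mathit{done}) .
\]
Suppose the two workers are leaves that exchange messages through the control
state. With lifespan $k$, the join is lost after $k+1$ changes of control state,
whether they are made by these workers or by unrelated threads. In a $1$-bounded
run, the task may wait for as long as it likes, and the workers may then exchange
any number of messages before they join.

No lifespan makes up for this difference. Take the rules
\[
    (p,c) \to (p',b(c)), \qquad (p',c) \to (p,b(c)), \qquad (p,d) \to (p'',e) .
\]
From $(p,\bullet(c,d))$, each configuration $(p'',\bullet(b^{2n}(c),e))$ is
reachable by a $0$-bounded run, since only leaves are destroyed. Reaching it
requires lifespan $2n$.

\section{Modelling Power of Visit-Bounded GTRSs}

We first show that visit-bounding covers senescence and scope-bounding. We then
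give the encodings that supply our lower bounds.

\subsection{Senescent Ground Tree Rewrite Systems}

\begin{lemma}[Reordering] \label{lem:reorder}
In an sGTRS without broadcasts, every run with lifespan $k$ can be reordered into a
run with the same end points that has lifespan $k$ and is $(k+1)$-bounded.
\end{lemma}
\begin{proof}
First let $\pi$ be a run in which the control state never changes, and let $u$ be
any position. We claim that $\pi$ can be reordered, without altering its end points
or which steps create and destroy each node, so that
\begin{enumerate}
\item the steps beneath any one node are consecutive, and
\item for each node of the last tree whose position is a proper prefix of $u$, the
steps beneath it form a suffix of the run.
\end{enumerate}
We induct on the number of steps and then on the size of the first tree. If $\pi$
has root steps, we apply the claim to the pieces into which they cut $\pi$. This
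suffices, as each node exists in only one piece, and the nodes of the last tree
exist in the last piece. Otherwise, steps in different sub-trees of the root
commute, because the control state is constant. We group the steps by sub-tree. If
$u = iu'$ and there is an $i$th sub-tree, we put its group last. We then apply the
claim inside each sub-tree, using $u'$ for the $i$th one. All steps are beneath the
root, so both properties hold for the root as well.

Now divide the given run into \emph{rounds}, by cutting after each step that
changes the control state. In each round, apply the claim to the steps that
preserve the control state. Take $u$ to be the position of the step that ends the
round, if there is one. By the two properties, the steps of a round that are beneath
a given node are now consecutive. No step has left its round, so the run still has
lifespan $k$. If the steps beneath a destroyed node met $k+2$ rounds, then $k+1$
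changes of control state would lie strictly between its creation and its
destruction. Hence every destroyed node has at most $k+1$ visits.
\end{proof}

With broadcasts, senescence can be simulated exactly.

\begin{theorem}[Senescent to Visit-Bounded GTRS] \label{thm:senescent}
Control state reachability for senescent GTRS reduces to control state reachability
for visit-bounded sGTRS with broadcasts.
\end{theorem}
\begin{proof}
Given a lifespan $k$, pair each label with a number in $\{0,\ldots,k+1\}$. The
initial tree and the right-hand sides of rules carry only the number $0$. The
left-hand sides accept only trees whose numbers are all at most $k$. Each rule that
changes the control state broadcasts $(a,i) \mapsto (a,\min(i+1,k+1))$. After the
numbers are erased, the runs of the new system are exactly the runs of the old one
with lifespan $k$. By Lemma~\ref{lem:reorder}, the $(k+1)$-bounded ones among them
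reach the same control states.
\end{proof}

\subsection{Scope-Bounded Pushdown Systems}

A multi-stack pushdown system is an sGTRS whose tree has one unary branch for each
stack. The $i$th branch ends in a leaf $\Box_i$, with the top of the stack next to
the leaf. A push rewrites $\Box_i$ to $a(\Box_i)$, a pop does the reverse, and an
internal move rewrites $\Box_i$ to itself. The steps beneath a stack cell are the
moves on its stack between its push and its pop. The relaxed scope-bounding
of~\cite{lTN12} confines these moves to $k$ contexts of that stack, so the
corresponding runs are $k$-bounded.

\subsection{Counter Machines}

The following encoding is Hague's~\cite{H14}, except that a reset is performed by a
broadcast.

\begin{theorem}[Counter Machines to Visit-Bounded GTRS] \label{thm:counters}
Fix any $k \geq 0$. Coverability and reachability for counter machines reduce in
polynomial time to control state and regular reachability, respectively, for
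$k$-bounded runs. Broadcasts are needed only for resets.
\end{theorem}
\begin{proof}
Use a binary label $\bullet$, leaf labels $\ast$ and $\dagger$, and a leaf label $c$
for each counter $c$. The initial tree is $\ast$, and the control states are those
of the machine. An increment of $c$ rewrites $\ast$ to $\bullet(c,\ast)$. A decrement
rewrites $c$ to $\dagger$. Every other rule rewrites $\ast$ to itself, and a reset of
$c$ also broadcasts the relabelling that sends $c$ to $\dagger$ and fixes all other
labels. The number of leaves labelled $c$ is always the value of $c$. The trees with
no counter labels form a regular set. Only leaves are destroyed, so every run is
$0$-bounded.
\end{proof}

\subsection{Transducer-Defined Petri Nets}

A \emph{transducer-defined Petri net}~\cite{BMTZ20} is given by two words
$w_{\mathit{init}}, w_{\mathit{final}} \in A^\ell$ and three finite automata, which
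read pairs or triples of words synchronously. Its places are the words of $A^\ell$.
A pair $(w,w')$ accepted by the first automaton \emph{moves} a token from $w$ to $w'$.
A triple $(w,w',w'')$ accepted by the second \emph{forks} a token on $w$ into tokens
on $w'$ and $w''$. A triple accepted by the third \emph{joins} tokens on $w$ and $w'$
into a token on $w''$. We may assume that the two outputs of a fork are distinct,
and likewise the two inputs of a join, since the remaining triples act as moves and
can be passed to the first automaton. It is \TEXPS-complete to decide whether, from
a single token on $w_{\mathit{init}}$, a token can be put on
$w_{\mathit{final}}$~\cite{BMTZ20}. As in that paper, we represent a token by a
stack.

\begin{theorem}[Succinct Nets to Visit-Bounded GTRS] \label{thm:tdpn}
Control state reachability for visit-bounded sGTRS without broadcasts is
\TEXPS-hard.
\end{theorem}
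\begin{proof}
The tree is a comb $\bullet(s_1,\bullet(s_2,\ldots \bullet(s_n,\ast)\ldots))$. Each
$s_i$ is a stack, that is, a unary branch over $A$ ending in a leaf. The leaf is
labelled $\mathit{idle}$, $\mathit{dead}$, or with one of four \emph{registers}. A
token on $w$ is an idle stack holding $w$, with the first letter on top. Initially
there is one stack, which is idle and holds $w_{\mathit{init}}$.

For a register $r$, we \emph{open} a stack by rewriting $\ast$ to $\bullet(r,\ast)$,
push by rewriting $r$ to $a(r)$, and pop by the reverse. We may also rename a leaf.
The control state records which registers are in use, and never assigns a register
that is in use. Hence a register names a unique stack. A transition of the net is
simulated as follows.
\begin{enumerate}
\item Choose one of the three automata. For each input of the transition, rename an
idle leaf to a register. For each output, open a scratch stack.
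\item Repeat $\ell$ times: pop a letter from each input stack, push a guessed letter
on each scratch stack, and advance the automaton on these letters. Require that it
accepts, and rename the input leaves to $\mathit{dead}$.
\item Each scratch stack now holds an output word in reverse. For each in turn, open
a new stack and move the $\ell$ letters across, one at a time. Rename the scratch leaf
to $\mathit{dead}$ and the new leaf to $\mathit{idle}$.
\end{enumerate}
Between simulations, the system may instead rename an idle leaf to a register, pop
$w_{\mathit{final}}$, and enter $p_\snk$.

The system has polynomial size. Every completed simulation performs a transition of
the net, and every enabled transition can be simulated. So $p_\snk$ is reachable iff
the net can mark $w_{\mathit{final}}$. The destroyed nodes are leaves and stack
letters. A stack undergoes at most $\ell$ pushes, $\ell$ pops and three renamings, so
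every run is $(2\ell+3)$-bounded. We take $k = 2\ell+3$.
\end{proof}

\section{Reachability Analysis of Visit-Bounded GTRSs}

We now state our main results. The rest of the section proves the lemmas on which
they rest.

\begin{theorem}[Complexity of Reachability] \label{thm:main}
The following hold for visit-bounded sGTRS.
\begin{enumerate}
\item With broadcasts, control state reachability is $\acker$-complete.
\item Without broadcasts, control state reachability is \TEXPS-complete. For each
fixed $k$ it is \EXPS-complete.
\item Without broadcasts, regular reachability is $\acker$-complete.
\end{enumerate}
The lower bounds in 1 and 3 hold for each fixed $k$.
\end{theorem}
\begin{proof}
The lower bounds follow from Theorems~\ref{thm:known}, \ref{thm:counters}
and~\ref{thm:tdpn}.

For the upper bounds, Definition~\ref{def:net} gives a transfer net $\net$. By
Lemma~\ref{lem:compute}, it can be built in exponential time. Without broadcasts it
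is a Petri net, and its size is then polynomial when $k$ is fixed. By
Lemma~\ref{lem:correct}, control state reachability reduces to coverability in
$\net$ and, without broadcasts, regular reachability reduces to reachability in
$\net$. It remains to apply Theorem~\ref{thm:known}.
\end{proof}

\begin{theorem}[Lenient Reachability] \label{thm:lenient}
Regular reachability by leniently $k$-bounded runs is decidable.
\end{theorem}

This is proved in Section~\ref{sec:lenient}. By Theorem~\ref{thm:senescent}, part~1
of Theorem~\ref{thm:main} implies Hague's upper bound. Parts~2 and~3 determine the
cost of any sound analysis that is at least as precise as a fixed lifespan.

\begin{corollary}[Covering a Lifespan] \label{cor:approx}
Fix $k \geq 1$. Given an sGTRS without broadcasts and a target, consider the task of
answering ``yes'' if the target is reachable with lifespan $k$, and ``no'' if it is
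not reachable by any run. Either answer is allowed in the remaining case. This task
is \EXPS-complete for control state targets and $\acker$-complete for regular
targets. If $k$ is given in unary, the upper bounds are \TEXPS\ and $\acker$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:reorder}, it suffices to decide reachability by $(k+1)$-bounded
runs. For hardness, take the system of Theorem~\ref{thm:counters} for a machine
without resets. As in~\cite{H14}, add rules that rewrite $\ast$ and each counter leaf
to itself without changing the control state. These rules make no new configuration
reachable. By applying them to all such leaves after each step, we can reach every
reachable configuration with lifespan $1$.
\end{proof}

From now on we fix an instance and a bound $k$. To avoid repeating the argument, we
treat both notions of age together. With the exception of Lemma~\ref{lem:compute},
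Sections~\ref{sec:interfaces} to~\ref{sec:correct} hold word for word in the
\emph{lenient setting}, where age means lenient age.

\subsection{Sub-Tree Interfaces} \label{sec:interfaces}

From inside a sub-tree, a run looks like bursts of local activity separated by
pauses. During a pause the control state may change in any way, and the sub-tree
is affected only by broadcasts.

Let $M$ be the monoid generated by the relabellings in the rules of $G$, and let
$V = P \times M \times P$. We consider words over the alphabet $M \cup V$. The
\emph{effect} $\overline{w} \in M$ of a word $w$ is the product of the relabellings in
its letters. Its \emph{cost} is its number of letters from $V$, except that in the
lenient setting the \emph{neutral} letters $(p,1,p)$ are not counted. Its
\emph{normal form}
\[
    [w] = g_0 v_1 g_1 \cdots v_n g_n \qquad (g_j \in M,\ v_j \in V)
\]
is obtained by keeping the letters from $V$ and multiplying out the factors over $M$
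around them. An empty factor gives $1$, so $[\varepsilon] = 1$. A word is
\emph{normal} if it equals its normal form.

We say that $(p_0,h_1,p_1)(p_1,h_2,p_2)\cdots(p_{n-1},h_n,p_n)$ \emph{composes to}
$(p_0,h_1\cdots h_n,p_n)$. The empty sequence composes to every letter $(p,1,p)$.

\begin{definition}[Open Runs]
A \emph{burst} with label $(p,h,p') \in V$ is a run of $G$, possibly empty, from
control state $p$ to control state $p'$, whose broadcasts have product $h$. A
\emph{pause} with label $g \in M$ turns a tree $t$ into $tg$, keeping all its nodes.
An \emph{open run} is a sequence of bursts and pauses, each starting from the tree in
which the previous one ended. Its \emph{trace} is its sequence of labels.

The age of a node in an open run is the sum of its ages in the separate bursts. An
open run is \emph{$k$-bounded} if all destroyed nodes have age at most $k$, and
\emph{young} if all nodes have age at most $k$.
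\end{definition}

We will use two operations on open runs.
\begin{description}
\item[Adjusting.] If $[w] = [w']$, an open run with trace $w$ can be turned into one
with trace $w'$ by splitting, combining, inserting and deleting pauses. The bursts
and the end points do not change.
\item[Merging.] Consecutive bursts whose labels compose to $v$ can be joined into one
burst with label $v$. For the empty sequence, this inserts an empty burst. Merging can
only fuse visits, so no age increases. This holds for lenient age too, because a
fusion of neutral visits is neutral.
\end{description}

Let $U$ be the set of triples $(q,\alpha,q')$, where $q,q' \in Q$ and $\alpha$ is a
normal word of cost at most $k$.

\begin{definition}[Lives and Interfaces]
A \emph{life} is a young open run without root steps whose trace has cost at most
$k$. If it has trace $w$ and leads from a tree in $\lang(q)$ to a tree in $\lang(q')$,
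then $(q,[w],q')$ is an \emph{interface} of it. Let $\ints \subseteq U$ be the set of
all interfaces of lives.
\end{definition}

In an open run without root steps, each non-empty burst is one visit to the root.
So the age of the root is at most the cost of the trace, with equality if no burst
is empty. In particular, a young open run with no root steps and no empty bursts is
a life. Prefixes of lives are lives, and so is a life followed by a pause. Also,
$(q,1,\top) \in \ints$ for every $q$, since $\lang(q)$ is not empty.

For example, take $k = 2$ and the rules $(p_1,c) \to (p_2,d)$, $(p_2,c) \to (p_3,d)$
and $(p_4,d) \to (p_5,e)$. There is a life from $a(c,c)$ to $a(e,d)$ with trace
$(p_1,1,p_3)(p_4,1,p_5)$. The exchange between the two children through $p_2$ is
hidden, and the change from $p_3$ to $p_4$ is left to the rest of the tree.

\subsection{Representing Interfaces}

A position in the tree hosts a succession of lives, each ended by a step at that
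position. The next automaton describes this succession. Its state records how the
current life began and its trace so far.

\begin{definition}[$\slot_I$]
For $I \subseteq U$, the automaton $\slot_I$ reads words over $M \cup V$. Its states are
the pairs $(q,\alpha)$, where $q \in Q$ and $\alpha$ is a normal word of cost at most
$k$. It has two kinds of transition.
\begin{description}
\item[Extension.] $(q,\alpha) \xrightarrow{\gamma} (q,[\alpha\gamma])$ for each letter
$\gamma$ such that $\alpha\gamma$ has cost at most $k$.
\item[Renewal.] $(q,\alpha) \xrightarrow{(p,h,p')} (q_2,1)$ for each rule
$(p,q_1) \xrightarrow{h} (p',q_2)$ with $(q,\alpha,q_1) \in I$.
\end{description}
We say that $\slot_I$ \emph{takes $q$ to $q'$ on $w$} if $w$ labels a path from $(q,1)$
to some $(q'',\alpha)$ with $(q'',\alpha,q') \in I$.
\end{definition}

\begin{lemma}[Realising Paths] \label{lem:paths}
Let $w$ label a path of $\slot_{\ints}$ from $(q,1)$ to $(q',\alpha)$. Let $\lambda$ be an
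open run with trace $\alpha w'$ that starts in $\lang(q')$. Then there is an open run
with trace $ww'$ that starts in $\lang(q)$ and ends in the same tree as $\lambda$. It is
young if $\lambda$ is young, and $k$-bounded if $\lambda$ is $k$-bounded.
\end{lemma}
\begin{proof}
Write $w = w_1 v_1 \cdots w_n v_n w_{n+1}$, where the $v_j$ are the letters read by
renewals. Then $[w_{n+1}] = \alpha$. Put $q_1 = q$. The $j$th renewal uses a rule with
some left-hand state $q_j'$ and right-hand state $q_{j+1}$, where
$(q_j,[w_j],q_j') \in \ints$ and $q_{n+1} = q'$. By adjusting, choose for each $j \leq n$
a life $\lambda_j$ with trace $w_j$ from $\lang(q_j)$ to $\lang(q_j')$. Let
$\lambda_{n+1}$ be $\lambda$ adjusted to have trace $w_{n+1}w'$.

The rule of the $j$th renewal can rewrite the last tree of $\lambda_j$, at the root, to
the first tree of $\lambda_{j+1}$. Join the $\lambda_j$ by these one-step bursts, whose
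labels are the $v_j$. Each node of the result belongs to exactly one $\lambda_j$ and has
the same age as there. The nodes of $\lambda_1,\ldots,\lambda_n$ have age at most $k$, and
a node of $\lambda_{n+1}$ is destroyed only if it is destroyed in $\lambda$.
\end{proof}

Next we put $m$ positions side by side. A \emph{schedule} is a word $\sigma$ over
$M \cup (V \times \{1,\ldots,m\})$. Dropping the indices gives a word $\sigma^\flat$ over
$M \cup V$. The $i$th \emph{view} $\sigma|_i$ keeps the letters from $M$, replaces
$(v,i)$ by $v$, and replaces $(v,j)$ by $\overline{v}$ when $j \neq i$.

\begin{lemma}[Composition] \label{lem:compose}
Let $a$ have rank $m$, let $\sigma$ be a schedule, and let $g$ be the effect of
$\sigma^\flat$. For each $i$, let $\rho_i$ be an open run with trace $\sigma|_i$ from $t_i$
to $t_i'$. Then there is an open run without root steps, with trace $\sigma^\flat$, from
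$a(t_1,\ldots,t_m)$ to $(ag)(t_1',\ldots,t_m')$. Its non-root nodes are the nodes of the
$\rho_i$, with the same ages, and the same ones are destroyed.
\end{lemma}
\begin{proof}
For a letter of $\sigma$ from $M$, pause. For a letter $(v,i)$, perform the
corresponding burst of $\rho_i$ inside the $i$th sub-tree. This relabels the root and
the other sub-trees by $\overline{v}$, as the corresponding pause of every other
$\rho_j$ requires.
\end{proof}

A schedule \emph{refines} a normal word $g_0 v_1 g_1 \cdots v_n g_n$ if it has the form
$g_0 \sigma_1 g_1 \cdots \sigma_n g_n$, where each $\sigma_j$ is a word over
$V \times \{1,\ldots,m\}$ and $\sigma_j^\flat$ composes to $v_j$. There is no bound on the
length of $\sigma_j$.

\begin{definition}[$\Phi$]
For $I \subseteq U$, let $\Phi(I)$ be the set of $(q,\alpha,q') \in U$ for which there are
tree automaton transitions
\[
    a(q_1,\ldots,q_m) \to q \quad\text{and}\quad
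    (a\overline{\alpha})(q_1',\ldots,q_m') \to q'
\]
and a schedule $\sigma$ refining $\alpha$, such that $\slot_I$ takes $q_i$ to $q_i'$ on
$\sigma|_i$ for all $1 \leq i \leq m$.
\end{definition}

The operator $\Phi$ is monotone.

\begin{lemma}[Interfaces as a Fixed Point] \label{lem:lfp}
The set $\ints$ is the least fixed point of $\Phi$.
\end{lemma}
\begin{proof}
It suffices to show that $\Phi(\ints) \subseteq \ints$, and that $\ints \subseteq I$
whenever $\Phi(I) \subseteq I$.

Take $(q,\alpha,q') \in \Phi(\ints)$, with its transitions and its schedule $\sigma$. For
each $i$, apply Lemma~\ref{lem:paths} with $w = \sigma|_i$ and $w' = \varepsilon$, taking
for $\lambda$ a life with the interface that ends the path. This gives a young open run
with trace $\sigma|_i$ from $\lang(q_i)$ to $\lang(q_i')$. Compose these open runs by
Lemma~\ref{lem:compose}, and merge the bursts of each $\sigma_j$. The result has trace
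$\alpha$, has no root steps, and leads from $\lang(q)$ to $\lang(q')$. Its non-root nodes
have age at most $k$. So does its root, as $\alpha$ has cost at most $k$. Hence it is a
life, and $(q,\alpha,q') \in \ints$.

Now suppose $\Phi(I) \subseteq I$. We show that every interface $(q,\alpha,q')$ of a life
$\lambda$ is in $I$, by induction on the number of steps of $\lambda$ and then on the size
of its first tree. Adjust $\lambda$ to have trace $\alpha$. It leads from some
$a(t_1,\ldots,t_m) \in \lang(q)$ to some
$(a\overline{\alpha})(t_1',\ldots,t_m') \in \lang(q')$. Choose transitions as in the
definition of $\Phi$, with $t_i \in \lang(q_i)$ and $t_i' \in \lang(q_i')$.

Cut each burst of $\lambda$ into non-empty pieces, as follows. A step at one of the
positions $1,\ldots,m$ is a piece by itself. The other pieces are the maximal sequences
of consecutive steps beneath one child of the root. No visit to a non-root node is
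cut, so the ages of these nodes do not change. Tag the label of each piece with the
index of the sub-tree in which it occurs. This gives a schedule $\sigma$ that refines
$\alpha$.

Restricting to the $i$th sub-tree gives a young open run $\rho_i$ with trace $\sigma|_i$
from $t_i$ to $t_i'$. It has no empty bursts, and each of its root steps is a burst by
itself. The parts into which the root steps cut $\rho_i$ are therefore lives. The first
has at most as many steps as $\lambda$ and a smaller first tree. The others have fewer
steps than $\lambda$. By induction, all their interfaces are in $I$. Reading these lives
by extensions, and the root steps by renewals, $\slot_I$ takes $q_i$ to $q_i'$ on
$\sigma|_i$. Thus $(q,\alpha,q') \in \Phi(I) \subseteq I$.
\end{proof}

\subsection{Reduction to Petri Nets}

Nodes that are never destroyed may receive any number of visits, so they have no
bounded interface. However, no rule ever matches them. We may therefore forget how
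they are arranged, and merely count the positions just below them. A token
$\tok{q,\alpha,f}$ stands for such a position. It is in state $(q,\alpha)$ of
$\slot_{\ints}$, and at the end of the run it must hold a tree from $\lang(f)$.

\begin{definition}[$\net$] \label{def:net}
The net $\net$ has the control states $P$, and a counter $\tok{q,\alpha,f}$ for each state
$(q,\alpha)$ of $\slot_{\ints}$ and each $f \in Q$. For $h \in M$, let $\theta_h$ send each
$\tok{q,\alpha,f}$ to $\tok{q,[\alpha h],f}$. There are two kinds of rule.
\begin{description}
\item[Act.] Take $f \in Q$ and a transition
$(q,\alpha) \xrightarrow{(p,h,p')} (q',\alpha')$ of $\slot_{\ints}$ such that
$(q',\alpha',\top) \in \ints$. The rule goes from $p$ to $p'$, consumes $\tok{q,\alpha,f}$,
applies $\theta_h$, and produces $\tok{q',\alpha',f}$.
\item[Split.] Take $p \in P$ and tree automaton transitions $a(q_1,\ldots,q_m) \to q$ and
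$a(f_1,\ldots,f_m) \to f$. The rule stays in $p$, consumes $\tok{q,1,f}$, leaves the other
tokens alone, and produces $\tok{q_1,1,f_1},\ldots,\tok{q_m,1,f_m}$.
\end{description}
The net starts in $p_\src$ with the single token $\tok{q_\src,1,q_\snk}$.
\end{definition}

In the lenient setting $\net$ has infinitely many counters, and we deal with this in
Section~\ref{sec:lenient}. The next lemma concerns the ordinary notion of age.

\begin{lemma}[Building the Net] \label{lem:compute}
The net $\net$ can be computed in exponential time. Without broadcasts it is a Petri
net, and its size is then polynomial for each fixed $k$.
\end{lemma}
\begin{proof}
We have $|M| \leq |\Sigma|^{|\Sigma|}$, and there are at most $(k+1)|M|^{k+1}|V|^k$ normal
words of cost at most $k$. So $U$ and $\slot_I$ have exponential size.

To test whether $(q,\alpha,q') \in \Phi(I)$, try each pair of tree automaton transitions
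and search for $\sigma$ letter by letter. The search records a state for each of the $m$
copies of $\slot_I$, the current place in $\alpha$, and the letter to which the current
part of $\sigma_j$ composes. As $m$ is at most the size of the input, this is a
reachability test in a graph of exponential size. By Lemma~\ref{lem:lfp}, iterating
$\Phi$ from the empty set yields $\ints$ within $|U|$ rounds. The rules of $\net$ can then
be listed.

Without broadcasts $M = \{1\}$, so $\theta_1$ is the only transfer and it is the identity.
There are then at most $(k+1)|P|^{2k}|Q|^2$ counters, and the number of rules is
polynomial in this number and in the size of the input.
\end{proof}

\subsection{Correctness of Reduction} \label{sec:correct}

Throughout this subsection, we assume that $G$ is without broadcasts or that
$q_\snk = \top$. If $q_\snk = \top$, every token of every reachable marking has third
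component $\top$. A \emph{witness} is a $k$-bounded run that solves the given instance.

\begin{lemma}[Correctness of Reduction] \label{lem:correct}
There is a witness iff $\net$ can reach $p_\snk$ with the empty marking. If
$q_\snk = \top$, there is a witness iff $\net$ can reach $p_\snk$ with some marking.
\end{lemma}
\begin{proof}
The two directions are Lemmas~\ref{lem:complete} and~\ref{lem:sound}.
\end{proof}

\subsubsection{From Visit-Bounded GTRS to Nets}

\begin{lemma} \label{lem:complete}
If there is a witness, then $\net$ can reach $p_\snk$ with the empty marking.
\end{lemma}
\begin{proof}
Let $\rho$ be a witness. Call a node \emph{permanent} if $\rho$ never destroys it. The
ancestors of a permanent node are permanent. Call a node \emph{outermost} if it is not
permanent, and it is either the root or a child of a permanent node. An outermost node
is destroyed by a step at its own position, and this position exists in the last tree
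of $\rho$.

Fix a run of the tree automaton on the first tree that ends in $q_\src$. Likewise, for
each step, fix a run on the tree it creates that ends in the right-hand state of its
rule. These runs give a state $q_x$ to every node $x$. Also fix a run on the last tree
that ends in $q_\snk$. It gives a state $f_u$ to each position $u$ of that tree.

The node at the position of a step is not permanent. So each step either destroys an
outermost node, or is beneath exactly one outermost node. Hence $\rho$ is a sequence of
\emph{blocks}, each of which is a visit to an outermost node or a single step that
destroys one.

Consider a moment between blocks, and an outermost node $x$ that exists at that moment.
The \emph{history} of $x$ is the open run on the sub-tree of $x$ formed by the blocks
since $x$ was created. Visits to $x$ are its bursts, and the other blocks are its pauses.
Every node of the history is destroyed in $\rho$, at the latest together with $x$, and its
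visits in the history are visits in $\rho$. So the history is young. It has no root steps
and no empty bursts, and is therefore a life. It starts in $\lang(q_x)$. Let $\alpha_x$ be
the normal form of its trace.

We simulate $\rho$ with the following invariant. Between blocks, $\net$ is in the same
control state as $\rho$. Its marking consists of one token $\tok{q_x,\alpha_x,f_u}$ for each
outermost node $x$ of the current tree, where $u$ is the position of $x$.

Suppose a tree with root $y$ has just been created at position $u$, either initially or
by a step that destroys an outermost node, and $\net$ holds a token $\tok{q_y,1,f_u}$ for
it. We \emph{unfold} this token by applying Split, from the top down, at each permanent
node of the new tree, using the transitions of the fixed runs. The two transitions must
carry the same label. Without broadcasts they do, as the label of a permanent node never
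changes. If $q_\snk = \top$, we use the transition into $\top$ for the label that the node
has now. Unfolding leaves exactly the required token for each outermost node of the new
tree. In particular, unfolding the initial token establishes the invariant.

If the next block is a visit to $x$ with label $v$, the token of $x$ fires Act with the
extension on $v$. This rule exists because the extended history is a life. If the next
block destroys $x$ by a rule $(p,q_1) \xrightarrow{h} (p',q_2)$, then the history of $x$
ends in $\lang(q_1)$, so $(q_x,\alpha_x,q_1) \in \ints$. The token of $x$ fires Act with the
renewal for this rule, and we unfold the token it produces. In both cases, the history of
every other outermost node gains a pause, and the transfer makes the matching change to
its token.

All nodes of the last tree are permanent, so the final marking is empty.
\end{proof}

\subsubsection{From Nets to Visit-Bounded GTRS}

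\begin{lemma} \label{lem:sound}
Suppose $\net$ can reach $p_\snk$ with a marking that is empty, or with any marking when
$q_\snk = \top$. Then there is a witness.
\end{lemma}
\begin{proof}
Fix such a run of $\net$ and follow its individual tokens. Give the initial token the
position $\varepsilon$. A token keeps its position when it fires Act or is transferred.
When the token at $u$ is split, its successors receive the positions $u1,\ldots,um$. No
position is given out twice. Let $\tok{q_u,1,f_u}$ be the first value of the token at $u$.

Define a word $w_u$ with one letter for each Act fired after the token at $u$ appears. If
the Act reads $v \in V$, this letter is $v$ when $u$ is a prefix of the position of the
firing token, and $\overline{v}$ otherwise. We claim that there is a $k$-bounded open run
with trace $w_u$ from $\lang(q_u)$ to $\lang(f_u)$. We prove this by induction, starting from
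the longest positions.

Write $w_u = ww'$, where $w$ covers the period in which the token at $u$ exists. During this
period, its first two components follow a path of $\slot_{\ints}$ with label $w$, from
$(q_u,1)$ to some $(q,\alpha)$. There are two cases.
\begin{enumerate}
\item The token is never split. Then $w' = \varepsilon$. The final marking is not empty, so
$f_u = \top$. Every token $\tok{q',\alpha',f}$ in the run satisfies
$(q',\alpha',\top) \in \ints$. Indeed, this holds when the token is produced, and transfers
preserve it because a life may be extended by a pause. So there is a life with trace
$\alpha$ that starts in $\lang(q)$, and Lemma~\ref{lem:paths} gives the claim.

\item The token is split, using transitions $a(q_{u1},\ldots,q_{um}) \to q$ and
$a(f_{u1},\ldots,f_{um}) \to f_u$. Then $\alpha = 1$. The later Acts define a schedule
$\sigma$: an Act reading $v$ contributes $(v,i)$ if $ui$ is a prefix of the position of the
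firing token, and $\overline{v}$ if there is no such $i$. We have $\sigma^\flat = w'$ and
$\sigma|_i = w_{ui}$.

By induction and Lemma~\ref{lem:compose}, there is an open run $\lambda$ with trace $w'$ from
$\lang(q)$ to a tree $(a\overline{w'})(t_1',\ldots,t_m')$ with $t_i' \in \lang(f_{ui})$. It is
$k$-bounded, since its root is not destroyed. Its last tree is in $\lang(f_u)$, since
$\overline{w'} = 1$ or $f_u = \top$. Adjust $\lambda$ to have trace $1w'$ and apply
Lemma~\ref{lem:paths}.
\end{enumerate}

Finally, $w_\varepsilon$ has only letters from $V$, and it follows the control states of the
run of $\net$. So it composes to a letter $(p_\src,h,p_\snk)$. Merging the open run for
$\varepsilon$ into a single burst gives a witness.
\end{proof}

\subsection{Lenient Ageing} \label{sec:lenient}

We now work in the lenient setting. Here $M = \{1\}$, so pauses do nothing, and we identify a
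normal word with its sequence of letters from $V$. The set $U$ is infinite, because neutral
letters are free. However, a neutral letter is only an opportunity to act, and it can be
declined.

Write $(q,\alpha,q') \sqsubseteq (q,\beta,q')$ if $\alpha$ is obtained from $\beta$ by deleting
neutral letters. Equivalently, $\alpha$ is a scattered subword of $\beta$ with the same cost.
Costs are at most $k$, so $\sqsubseteq$ is a well-quasi-order on $U$ by Higman's
lemma~\cite{H52}. Let $\upc I$ denote the upward closure of $I$ in $U$.

\begin{lemma}[Finite Bases] \label{lem:basis}
The set $\ints$ is upward closed, and its finitely many minimal elements can be computed.
\end{lemma}
\begin{proof}
We first establish three facts about $\Phi$.

First, $\Phi(I)$ is upward closed for every $I$. A neutral letter inserted into $\alpha$ can be
refined by the empty sequence.

Second, $\Phi(\upc I) = \Phi(I)$. Suppose $\sigma$ shows that $(q,\alpha,q') \in \Phi(\upc I)$.
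The path that reads $\sigma|_i$ uses a triple from $\upc I$ at each renewal and at its end.
Replace each of these triples by one from $I$ below it. This amounts to deleting from $\sigma$
some letters $(v,i)$, where $v$ is neutral and is read by an extension. The other views lose
only the letter $1$, which does not change the state of $\slot_I$. The schedule still refines
$\alpha$. Doing this for every $i$ shows that $(q,\alpha,q') \in \Phi(I)$. The other inclusion
is monotonicity.

Third, if $I$ is finite, we can compute the minimal elements of $\Phi(I)$. A path by which
$\slot_I$ takes one state to another only meets states $(q,\alpha)$ in which $\alpha$ is a prefix
of a word occurring in $I$. There are finitely many of these. For given $q$ and $q'$, we can
therefore build a finite automaton for $\{\alpha \mid (q,\alpha,q') \in \Phi(I)\}$. It guesses the
two tree automaton transitions, and records the cost so far together with a state of each copy
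of $\slot_I$. It may read $v$ whenever some word $\sigma_j$, with $\sigma_j^\flat$ composing to $v$,
leads between the two tuples of states. This condition is a graph search. Suppose the automaton
has $n$ states. An accepting run on a minimal word has no loop consisting of neutral letters,
so the word is shorter than $(k+1)n$. We can thus find the minimal words by enumeration.

Let $J_0 = \emptyset$ and $J_{j+1} = \Phi(J_j)$. This chain is increasing. By the three facts, each
$J_j$ is upward closed, and its minimal elements can be computed from those of $J_{j-1}$. An
increasing chain of upward closed sets in a well-quasi-order stabilises, and we can detect this
by comparing minimal elements. The limit is the least fixed point of $\Phi$, which is $\ints$ by
Lemma~\ref{lem:lfp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lenient}]
By Lemma~\ref{lem:basis}, membership in $\ints$ is decidable, and we can compute a bound $K$ on the
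lengths of the words in its minimal elements. Let $\net_K$ be the restriction of $\net$ to the
counters $\tok{q,\alpha,f}$ with $|\alpha| \leq K$. This is a finite Petri net, and it can be
computed. By Lemma~\ref{lem:correct} and Theorem~\ref{thm:known}, it is enough to show that if
$\net$ reaches $p_\snk$ with the empty marking, then so does $\net_K$.

Take such a run of $\net$. Only tokens with an empty word can be split, and no token remains at the
end. So whenever a token fires an extension, it later fires a renewal. Each renewal uses an
interface $(q,\beta,q_1) \in \ints$, where $\beta$ was built by the extensions that the token fired
since it appeared or was last renewed. Choose a minimal
$(q,\alpha,q_1) \sqsubseteq (q,\beta,q_1)$ in $\ints$, and delete from the run the Acts that appended
the letters missing from $\alpha$.

The deleted Acts read neutral letters, so they changed neither the control state nor any other
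token. The remaining extensions of the token build prefixes of $\alpha$. They are rules of $\net$,
because prefixes of lives are lives. The renewal is still available, because
$(q,\alpha,q_1) \in \ints$. Doing this for every renewal gives a run of $\net_K$.
\end{proof}

\section{Conclusion}

We have replaced the global clock of senescent GTRS by a count of the visits to each node. The new
under-approximation is more precise. It also lowers control state reachability from Ackermannian
to elementary complexity, and makes regular reachability decidable. The Ackermann-completeness of
the senescent model extends to visit-bounded systems with arbitrary broadcasts, and it is the
broadcasts that account for the difference in complexity.

For lenient ageing we have proved decidability, but no matching bounds. The lower bounds of
Theorems~\ref{thm:counters} and~\ref{thm:tdpn} apply, since every run of the systems built there
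is bounded. Our algorithm relies on Higman's lemma, and we do not know whether minimal interfaces
have elementary length. A second question is whether a sub-tree can be allowed to spawn threads
elsewhere in the tree without ending its visit. This would unite our model with that
of~\cite{ABQ11}.

\end{document}
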